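\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sq}{\mathbf a}
\newcommand{\un}{\mathbf e}

\begin{document}

\title{Escape rates of deterministic and stochastic transient diffusion in samples of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatially periodic systems are considered in which particles move in any number of extended directions and can be lost on the way. No inversion symmetry, reversibility or finite memory is assumed. It is proved that the diffusion equation gives the escape rate exactly, up to a microscopic displacement of the boundary. For every bounded sample, the escape rate minus a bulk constant lies between the lowest Dirichlet eigenvalues of the sample thickened and thinned by a fixed length. This length depends on neither the size nor the shape of the sample. A Gaspard--Nicolis formula with the optimal error follows for all Lipschitz domains. For a channel, the escape rate is a convergent series in the inverse length, apart from an exponentially small term.
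\end{abstract}
\maketitle

Chaotic motion in a periodic medium, such as the Lorentz gas \cite{BuSi} or a chain of baker maps \cite{Ga}, is diffusive on large scales. Gaspard and Nicolis \cite{GaNi} used the escape from a large sample to connect the diffusion coefficient with the Liapunov exponents and the Kolmogorov--Sinai entropy of the repeller. Other transport coefficients \cite{DoGa} and weak fields \cite{TVB} were treated later. Kaufmann \cite{Ka} allowed particles to be lost sideways or by absorption. For an inversion-symmetric channel of length $L$ he obtained, from a heuristic description of the asymptotic state,
\begin{equation}
\sum_{\lambda_i>0}\lambda_i-h_{KS}=\kappa_y^{(\infty)}+\frac{\pi^2}{L^2}D_{msd}+O(L^{-3}).\label{kauf}
\end{equation}
Here $\kappa_y^{(\infty)}$ is the loss rate of the infinite system and $D_{msd}$ is defined by the mean square displacement of the survivors.

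Several related facts are known rigorously. The leading $L^{-2}$ law for independent steps belongs to small deviation theory \cite{Mo}. Drift is removed by an exponential tilt in extensions of subshifts \cite{PoSh} and in neutron diffusion \cite{Ca}. A relative error $O(1/L)$ holds for self-adjoint periodic differential operators in smooth domains \cite{KLS}. Closest to the present work are the bounds of Weinberger and Kuttler \cite{We}, which compare membrane eigenvalues with those of symmetric difference operators on slightly modified regions; see \cite{BiPr} for related estimates for the simple random walk. These bounds rest on the Rayleigh principle, which is not available for the evolution operator of a chaotic map or of an irreversible walk.

The purpose of this paper is to replace (\ref{kauf}) by an inequality that holds for every sample, in every dimension and without symmetry (Theorem 1). To my knowledge it is new even for irreversible walks with independent steps. For the channel, all further powers of $1/L$ are obtained as well (Theorem 2).

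As in \cite{Ka}, the state of a particle consists of a cell label, now $x\in\Z^d$, and an internal variable $y$. In the stochastic case the density evolves by
\begin{equation}
\phi_{n+1}(x,y)=\sum_{j,y'}W_{j,y,y'}\,\phi_n(x-j,y'),\label{ev}
\end{equation}
where probability need not be conserved. For finite $F\subset\Z^d$, start a particle in a cell $x\in F$ with a fixed distribution of $y$. Let $S_n(F)$ be the probability, summed over $x\in F$, that up to time $n$ it has neither been lost nor left $F$. The total escape rate is
\[
\kappa(F)=-\limsup_{n\to\infty}n^{-1}\log S_n(F).
\]
For bounded $\Omega\subset\R^d$ put $\kappa(\Omega)=\kappa(\Omega\cap\Z^d)$. Below, $c$ and $C$ are positive constants that depend only on the system.

Two classes of systems serve as examples.

{\em Class I: hyperbolic systems with losses.} The variable $y$ is coded by an irreducible subshift of finite type, and the jump $j$ depends on the current symbol. The probability of following an allowed itinerary without loss equals, within constant factors, the exponential of the Birkhoff sum of a H\"older function $\varphi$. Every pair (cell, symbol) is assumed to be reachable from every other. The class contains (\ref{ev}) with finitely many $y$ and $j$. It also contains periodic arrays of Axiom A repellers or saddles, where $-\varphi$ is the logarithm of the unstable Jacobian \cite{Bo}.

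{\em Class II: the planar periodic Lorentz gas with finite horizon.} Time is counted in collisions, $y$ has the invariant smooth distribution, and there are no bulk losses. Here $d=2$, or $d=1$ if one direction is closed periodically.

Only the following common structure is used. An {\em excursion} carries a finite sequence of cells $0=x_0,\dots,x_\tau$. It has duration $\tau\ge1$, displacement $\xi=x_\tau$ and length $l=\tau+\sum_i|x_i-x_{i-1}|_1$. These quantities add under concatenation.

\medskip\noindent{\bf Hypothesis (T).} There are a countable alphabet of excursions and a shift-invariant probability $m$ on sequences $\sq=a_1a_2\dots$ with three properties.

(i) The conditional probability $g(a\sq)$ of the first letter $a$, given the remaining ones $\sq$, is positive. For some $K$ and $\vartheta<1$, one has $|\log g(a\sq)-\log g(a\sq')|\le K\vartheta^N$ whenever $\sq,\sq'$ share their first $N\ge0$ letters.

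(ii) The first letter satisfies $\int e^{cl}dm<\infty$ and $\int\xi\,dm=0$, and the vectors $\xi(a)$ generate $\Z^d$.

(iii) Let $X_n$ be the displacement after $n$ steps along the concatenated excursions, starting at a random phase $0\le i<\tau(a_1)$. The law of $(\sq,i)$ is proportional to $m$ times counting measure. There is a constant $\kappa_*$ such that, within factors depending only on $F$,
\begin{equation}
S_n(F)\asymp e^{-\kappa_*n}\sum_{x\in F}{\rm Prob}\,(x+X_t\in F\ \text{for}\ 0\le t\le n).\label{T}
\end{equation}

The diffusion matrix $D$ is defined by letting $2D$ be the covariance of the Gaussian limit of $X_n/\sqrt n$.

To verify (T) in class I, let $P(\theta)$ be the topological pressure of $\varphi+\theta\cdot j$. There are periodic itineraries with each of the unit displacements $\pm\un_i$. Hence $P(\theta)\ge c|\theta|-C$, and $P$ has a minimum point $\theta_*$. Under the Gibbs measure of $\varphi+\theta_*\cdot j$ the jumps have mean $\nabla P(\theta_*)=0$ and asymptotic covariance $\nabla^2P(\theta_*)$ \cite{Bo}. The sum of $\theta_*\cdot j$ is bounded along itineraries confined to $F$, so the Gibbs property gives (\ref{T}) with
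\begin{equation}
\kappa_*=-\min_\theta P(\theta),\qquad D=\tfrac12\nabla^2P(\theta_*).\label{tilt}
\end{equation}
Take as excursions the first-return loops to one symbol, and as $m$ the Gibbs measure conditioned on that symbol. Property (i) is bounded distortion. The return time has an exponential tail because the conditional probabilities of allowed symbols are bounded below. Reachability shows that the displacements generate $\Z^d$.

In class II, Young's tower with exponential tails \cite{Yo} gives (i), the exponential moment, and (iii) with $\kappa_*=0$. The mean vanishes by time reversal. The displacements generate the lattice because the cell-change function is not cohomologous to a function with values in a proper sublattice \cite{SzVa}.

For $\Omega\subset\R^d$ and open $U\subset\R^d$ write
\[
\Omega^{+R}=\{z:{\rm dist}(z,\Omega)<R\},\qquad
\Omega^{-R}=\{z:{\rm dist}(z,\R^d\setminus\Omega)>R\},
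\]
\[
E(u)=\int\nabla u\cdot D\nabla u\,dz,\qquad
\Lambda(U)=\inf_{0\ne u\in H^1_0(U)}E(u)/\|u\|^2 .
\]
Thus $\Lambda(U)$ is the decay rate of the diffusion equation with absorbing boundary, and $\Lambda(\emptyset)=\infty$.

\medskip\noindent{\bf Theorem 1.} {\em Under (T) there is a length $R$, depending only on the system, such that for every nonempty bounded set $\Omega\subset\R^d$}
\begin{equation}
\Lambda(\Omega^{+R})\ \le\ \kappa(\Omega)-\kappa_*\ \le\ \Lambda(\Omega^{-R}).\label{main}
\end{equation}

The sample may be thin, porous or fractal, and no limit is taken. Write $\gamma=\kappa-\kappa_*$.

The first step of the proof removes the memory. It uses a splitting of the kind introduced for Gibbs states by Lalley and for towers by Korepanov \cite{La}. Call a nonempty finite word $\omega$ of excursions a {\em flight}. A pair $(x,\omega)$ is {\em admissible} if all cells of the flight started at $x$ lie in $F$.

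\medskip\noindent{\bf Lemma 1.} {\em Every vector of $\Z^d$ is the displacement of a flight. There is a strictly positive probability $p$ on flights, with averages $\langle\cdot\rangle$, such that
\[
\langle e^{cl}\rangle<\infty,\qquad\langle\xi\rangle=0,\qquad\langle\xi\otimes\xi\rangle=2\langle\tau\rangle D .
\]
There is also $s_0>0$ such that, for every finite $F$ and $0\le s\le s_0$, the spectral radius $\rho_s$ of
\[
(A_sh)(x)=\sum_{\omega:\,(x,\omega)\ {\rm admissible}}p(\omega)e^{s\tau}h(x+\xi),\qquad x\in F,
\]
satisfies $\rho_s<1$ if $s<\gamma(F)$ and $\rho_s=1$ if $s=\gamma(F)$. Moreover $\gamma(F)>0$.}

\medskip\noindent{\em Proof.} By (ii), the vectors $\xi(a)$ lie in no closed half-space through the origin. Each $-\xi(a)$ is therefore a nonnegative rational combination of them. So the semigroup they generate is a group, namely $\Z^d$.

Put $T_a\phi(\sq)=g(a\sq)\phi(a\sq)$. Then $\sum_am(T_a\phi)=m(\phi)$, and a cylinder has measure $m[a_1\dots a_k]=m(T_{a_k}\cdots T_{a_1}1)$. Let ${\cal C}(K')$ be the cone of positive functions whose logarithm obeys the bound in (i) with constant $K'$. Fix $K'$ with $K''=K+\vartheta K'<K'$. Then $T_a$ maps ${\cal C}(K')$ into ${\cal C}(K'')$; in particular $m[vv']\asymp m[v]m[v']$ for all words.

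If $\phi\in{\cal C}(K'')$, then $m(\phi)\le e^{K''}\inf\phi$, so $\phi-\delta m(\phi)\in{\cal C}\big(K''/(1-\delta e^{K''})\big)$. For a small fixed $\delta>0$, the operators $N_a\phi=T_a\phi-\delta m(T_a\phi)$ thus preserve ${\cal C}(K')$. Define
\[
p(a_1\dots a_k)=\delta\,m(T_{a_k}N_{a_{k-1}}\cdots N_{a_1}1)>0 .
\]
One has $\sum_ap(a)=\delta$ and $\sum_ap(\omega a)=(1-\delta)p(\omega)$, so $p$ is a probability. Substituting $T_a=N_a+\delta m(T_a\,\cdot)$ in all but the last factor of $m[v]$ gives
\begin{equation}
\delta\,m[v]=\sum_{r\ge1}\ \sum_{\omega_1\cdots\omega_r=v}p(\omega_1)\cdots p(\omega_r).\label{ren}
\end{equation}

Since $g(a\sq)\le e^Km[a]$, we have $\sum_ag(a\sq)e^{2c'l(a)}\le1+Cc'$ for small $c'$. By the Schwarz inequality and $p(\omega)\le m[\omega]$, words of $k$ letters contribute at most $(1-\delta)^{(k-1)/2}(1+Cc')^{k/2}$ to $\langle e^{c'l}\rangle$. This is summable for small $c'$.

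A flight begins with the word $v$ with probability $p(v)/\delta$. By (\ref{ren}), independent flights laid end to end therefore have law $m$. The random phase affects only the first flight. The law of large numbers and the central limit theorem for independent flights now give the stated mean and covariance.

Let $Z_n$ be the sum of $m[v]$ over admissible pairs $(x,v)$ of duration $n$, and let $Z_0=|F|$. Keeping only phase zero shows that the sum in (\ref{T}) is at least $cZ_n$. Cutting off the incomplete excursions at both ends shows that it is at most $C\sum_{n_1+n'+n_2=n}e^{-c(n_1+n_2)}Z_{n'}$. Fix $s_0$ small compared with these exponential rates. For $0\le s\le2s_0$, the series $\sum_ne^{(\kappa_*+s)n}S_n(F)$ then converges exactly when
\[
\delta\sum_{n\ge1}e^{sn}Z_n=\sum_{r\ge1}(1,A_s^r1)
\]
does, that is, when $\rho_s<1$. Finally, $\rho_s$ is continuous in $s$, and $\rho_0<1$ because one flight can leave $F$ from any cell. The remaining claims follow. $\Box$

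\medskip
From now on, an integral without a measure means $(2\pi)^{-d}\int_{[-\pi,\pi]^d}dk$. For $f\in\ell^2(\Z^d)$ put
\[
\Delta(k)=\frac{\langle1-\cos k\cdot\xi\rangle}{\langle\tau\rangle},\qquad
\cE(f)=\int\Delta|\hat f|^2,\qquad \cF(f)=\int|k|^4|\hat f|^2 .
\]
By Lemma 1, $D$ is positive definite and
\begin{equation}
\Delta(k)\asymp|k|^2,\qquad\Delta(k)=k\cdot Dk+O(|k|^4).\label{sym}
\end{equation}

The lower bound on the escape rate is the simple one, and it is taken first. If $\gamma=\gamma(F)\le s_0$, the Perron--Frobenius theorem gives a nonzero $f\ge0$ on $F$ with $A_\gamma f=f$. Extend $f$ by zero and drop the admissibility condition:
\[
\|f\|^2\le\big\langle e^{\gamma\tau}(f,f(\cdot+\xi))\big\rangle
\le\langle e^{\gamma\tau}\rangle\|f\|^2-\langle\tau\rangle\cE(f).
\]
Consequently
\begin{equation}
\cE(f)\le(\gamma+C\gamma^2)\|f\|^2.\label{low}
\end{equation}

The opposite direction needs a substitute for the Rayleigh principle. It is essential that the error be of fourth order in $k$, although the evolution operator in general has terms of third order.

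\medskip\noindent{\bf Lemma 2.} {\em There are constants $R_1,C_1$ with the following property. Let $f\ge0$, and let $F$ contain all lattice points within distance $R_1$ of the support of $f$. Then for $0<s<\min(\gamma(F),s_0)$}
\begin{equation}
s\big(\|f\|^2-C_1\cE(f)\big)\le\cE(f)+C_1\cF(f).\label{up}
\end{equation}

\noindent{\em Proof.} We construct an exactly stationary flow of flights inside $F$ and bound its entropy cost, in the spirit of Donsker and Varadhan \cite{DV}. Assume $f\ne0$. The symbol $O_l(\cdot)$ denotes a bound whose constant is a fixed polynomial in $l$. Such polynomials have finite $p$-averages.

{\em Step 1: a majorant.} Let $\nabla_i$ be the forward difference and $H=\max_{i,j}|\nabla_i\nabla_jf|$. Let $\eta(x)>0$ be the supremum of the averages of $H$ over all lattice boxes containing $x$. Put $b=f+\eta$. The Hardy--Littlewood maximal theorem, applied in each coordinate, gives
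\begin{equation}
\|\eta\|^2\le C\|H\|^2\le C\cF(f).\label{max}
\end{equation}
Enlarging a box shows that $\eta(x+z)\le(1+|z|)^d\eta(x)$. Since $H\le\eta$, summing second differences gives
\begin{equation}
f(x+z)=f(x)+z\cdot\nabla f(x)+O_l(\eta(x)),\qquad|z|\le l.\label{tay}
\end{equation}
Along an axis, averaging $H$ over a segment gives the sharper estimate
\[
0\le f(x\pm n\un_i)\le f(x)\pm n\nabla_if(x)+2n^2\eta(x),\qquad n\ge1 .
\]
The choice $n=\lceil(b(x)/\eta(x))^{1/2}\rceil$ yields a lattice form of Glaeser's inequality \cite{Gl},
\begin{equation}
|\nabla f|^2\le Cb\eta.\label{gl}
\end{equation}
In particular $b(x+z)=O_l(b(x))$ for $|z|\le l$.

{\em Step 2: an almost stationary flow.} For each flight fix a nearest-neighbor path $\Gamma_\omega$ from $0$ to $\xi$ that has at most $l$ edges and visits all cells of the flight. Put
\[
M_0(x,\omega)=p(\omega)f(x)f(x+\xi)
\]
if $f>0$ at every vertex of $x+\Gamma_\omega$, and $M_0(x,\omega)=0$ otherwise. If $f$ vanishes at a vertex, then $b=\eta$ there, so $f(x)$ and $f(x+\xi)$ are both $O_l(\eta(x))$. Hence in all cases
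\begin{equation}
M_0(x,\omega)=p(\omega)\big[f(x)f(x+\xi)+O_l(\eta(x)^2)\big].\label{M0}
\end{equation}

Let $n_i(v,\omega)$ be the signed number of crossings of the edge from $v$ to $v+\un_i$ by $\Gamma_\omega$. The flow carries the current
\[
I_i(z)=\sum_{\omega,v}n_i(v,\omega)M_0(z-v,\omega).
\]
Its divergence $\sum_i[I_i(z)-I_i(z-\un_i)]$ equals the imbalance $\sum_\omega[M_0(z,\omega)-M_0(z-\xi,\omega)]$. Expand (\ref{M0}) around $z$, using (\ref{tay}), (\ref{gl}) and $\sum_vn_i(v,\omega)=\xi_i$. This gives
\[
I_i=\langle\xi_i\rangle f^2+\sum_j\Theta_{ij}f\,\nabla_jf+O(b\eta),\qquad
\Theta_{ij}=\Big\langle\xi_i\xi_j-2\sum_vn_i(v,\omega)v_j\Big\rangle .
\]
The first term vanishes. Summing the increments of $v_iv_j$ along $\Gamma_\omega$ gives
\[
\xi_i\xi_j=\sum_vn_i(v,\omega)v_j+\sum_vn_j(v,\omega)v_i+\delta_{ij}\xi_i .
\]
Therefore $\Theta_{ij}+\Theta_{ji}=2\delta_{ij}\langle\xi_i\rangle=0$. By this antisymmetry the current
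\[
I'_i(z)=\tfrac12\sum_j\Theta_{ij}\big[f(z)^2-f(z-\un_j)^2\big]
\]
has zero divergence. By (\ref{tay}) and (\ref{gl}), it equals $\sum_j\Theta_{ij}f\nabla_jf+O(b\eta)$. The imbalance of $M_0$ is thus the divergence of $J=I-I'$, where $|J|\le Cb\eta$. Also, $J$ vanishes farther than distance $1$ from the support of $f$.

{\em Step 3: exact stationarity.} Fix flights $\omega_i^\pm$ with displacements $\pm\un_i$, and let $R_1=2+\max l(\omega_i^\pm)$. If $J_i(z)>0$, add the mass $J_i(z)$ to the pair $(z+\un_i,\omega_i^-)$. If $J_i(z)<0$, add the mass $|J_i(z)|$ to $(z,\omega_i^+)$. These additions cancel the imbalance. The resulting flow $M\ge M_0$ is carried by admissible pairs and satisfies
\begin{equation}
\sum_\omega M(x,\omega)=\sum_\omega M(x-\xi,\omega)\quad\text{for all }x.\label{bal}
\end{equation}

Compare it with the strictly positive flow $M_b(x,\omega)=p(\omega)b(x)b(x+\xi)$. By construction, $M-M_b=p(\omega)O_l(b(x)\eta(x))$; for the additions this uses that only $2d$ fixed flights are involved. Since $b(x)/b(x+\xi)=O_l(1)$, (\ref{max}) gives
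\begin{equation}
\sum_{x,\omega}\frac{(M-M_b)^2}{M_b}\le C\|\eta\|^2\le C\cF(f).\label{chi}
\end{equation}

{\em Step 4: the cost.} Since $\rho_s<1$, the function $h=\sum_{r\ge0}A_s^r1$ is finite and positive on $F$, and $A_sh\le h$. For every real $\zeta$,
\[
M\zeta-M_b(e^\zeta-1)\le M\log\frac M{M_b}-M+M_b\le\frac{(M-M_b)^2}{M_b}.
\]
On admissible pairs use this with
\[
\zeta=s\tau+\log\frac{h(x+\xi)}{b(x+\xi)}-\log\frac{h(x)}{b(x)} .
\]
On all other pairs $M=0$, and we let $\zeta\to-\infty$. By (\ref{bal}), $\sum M\zeta=s\sum M\tau$. Furthermore
\[
\sum M_be^\zeta=\sum_{x\in F}b(x)^2\frac{A_sh(x)}{h(x)}\le\|b\|^2,\qquad
\sum M_b=\|b\|^2-\langle\tau\rangle\cE(b).
\]
Summing over all pairs and using (\ref{chi}), we obtain
\[
s\sum M\tau\le\langle\tau\rangle\cE(b)+C\cF(f).
\]
On the right, (\ref{sym}) and (\ref{max}) give
\[
\cE(b)\le\cE(f)+C\cF(f)^{1/2}\|\eta\|+C\|\eta\|^2\le\cE(f)+C\cF(f).
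\]
On the left, $M\ge M_0$ and (\ref{M0}) give
\[
\sum M\tau\ge\int\langle\tau\cos k\cdot\xi\rangle|\hat f|^2-C\|\eta\|^2
\ge\langle\tau\rangle\|f\|^2-C\cE(f).
\]
This proves (\ref{up}). $\Box$

\medskip
The passage between lattice and continuum is made by interpolation and averaging, as in \cite{We}. A sufficiently wide kernel lowers the energy enough to absorb the term $C_1\cF$.

\medskip\noindent{\bf Lemma 3.} {\em There is a constant $R_2$ with the following properties.

(a) For every nonzero, finitely supported $f\ge0$ there is a nonzero $u\in H^1(\R^d)$, supported within $R_2$ of the support of $f$, with
\[
E(u)\le\cE(f),\qquad\|u\|^2\ge\|f\|^2-C\cE(f).
\]

(b) For every compactly supported $u\ge0$ in $H^1(\R^d)$ there is $f\ge0$ on $\Z^d$, supported within $R_2$ of the support of $u$, with}
\[
\cE(f)+C_1\cF(f)\le E(u),\qquad\|f\|^2\ge\|u\|^2-CE(u).
\]

\noindent{\em Proof.} Let $B$ be the $N$-fold convolution of the indicator of $[-\frac12,\frac12]^d$. Then $\hat B=\beta^N$, where $\beta(k)=\prod_i\sin(k_i/2)/(k_i/2)$. Let $k\in[-\pi,\pi]^d$, and let $k'$ run over $k+2\pi\Z^d$. We have $1-C|k|^2\le\beta(k)\le e^{-c|k|^2}$. For $k'\ne k$, the largest coordinate of $k'$ gives $|\beta(k')|\le\min(2/\pi,\,C|k|/|k'|)$. Hence
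\[
\sum_{k'\ne k}|k'|^2\beta(k')^{2N}\le\epsilon_N|k|^4,\qquad\epsilon_N\to0\ \text{ as }N\to\infty .
\]
Put $\Delta_1=\Delta+C_1|k|^4$. By (\ref{sym}), both $k\cdot Dk/\Delta$ and $\Delta_1/(k\cdot Dk)$ are at most $e^{C|k|^2}$. So for a large fixed $N$ and all $k\ne0$,
\begin{equation}
\frac1{\Delta(k)}\sum_{k'}(k'\cdot Dk')\,\beta(k')^{2N}\le1,\qquad
\Delta_1(k)\sum_{k'}\frac{\beta(k')^{2N}}{k'\cdot Dk'}\le1.\label{spl}
\end{equation}
Indeed, in each expression the term $k'=k$ contributes at most $e^{-|k|^2}$, and the other terms together at most $C\epsilon_N|k|^2$.

For (a), take $u=\sum_xf(x)B(\cdot-x)$, so that $\hat u(k')=\beta(k')^N\hat f(k)$. The first inequality in (\ref{spl}) bounds the energy. The term $k'=k$ alone gives the bound on the norm.

For (b), let $f$ be the restriction of $B*u$ to $\Z^d$, so that $\hat f(k)=\sum_{k'}\beta(k')^N\hat u(k')$. Put $Y(k)=\sum_{k'}(k'\cdot Dk')|\hat u(k')|^2$; its integral is $E(u)$. The Schwarz inequality and (\ref{spl}) give $\Delta_1|\hat f|^2\le Y$, which is the energy bound. In the same way $|\hat f(k)-\beta(k)^N\hat u(k)|\le C|k|^2Y^{1/2}$. Since $|k||\hat u(k)|\le CY^{1/2}$,
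\[
|\hat f(k)|^2\ge\beta(k)^{2N}|\hat u(k)|^2-CY\ge\sum_{k'}|\hat u(k')|^2-CY .
\]
Integration completes the proof. $\Box$

\medskip\noindent{\em Proof of Theorem 1.} Let $R_0=R_1+R_2+1$ and $\gamma=\gamma(\Omega)$. We first show that
\begin{equation}
\frac1{\Lambda(\Omega^{-R_0})}-C_2\ \le\ \frac1\gamma\ \le\ \frac1{\Lambda(\Omega^{+R_0})}+C_2\label{rec}
\end{equation}
with $C_2$ independent of $\Omega$. The right inequality is trivial if $\gamma>s_0$. Otherwise, (\ref{low}) and Lemma 3(a) give a function $u$ supported in $\Omega^{+R_0}$ with $\|u\|^2/E(u)\ge1/\gamma-C$.

For the left inequality, take any nonzero $u\ge0$ in $H^1$ with compact support in $\Omega^{-R_0}$. Lemmas 3(b) and 2 give $1/s\ge\|u\|^2/E(u)-C$ for all $0<s<\min(\gamma,s_0)$. Since $1/\min(\gamma,s_0)\le1/\gamma+1/s_0$, (\ref{rec}) follows.

The constant $C_2$ is removed by Stam's convolution argument \cite{St}. Let $u,v$ be compactly supported Lipschitz functions of unit norm, and put $\psi=(u^2*v^2)^{1/2}$. Then $\|\psi\|=1$, and for $0\le t\le1$
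\[
\psi\nabla\psi(x)=\int u(x-z)v(z)\,\big[t\,v(z)\nabla u(x-z)+(1-t)\,u(x-z)\nabla v(z)\big]\,dz .
\]
Apply the Schwarz inequality and integrate over $x$. The cross term vanishes because $\int u\nabla u\,dx=0$, so $E(\psi)\le t^2E(u)+(1-t)^2E(v)$. Optimizing over $t$, over $u$ in a nonempty bounded open set $U$, and over $v$ in a ball of radius $r$ gives
\[
\frac1{\Lambda(U^{+r})}\ge\frac1{\Lambda(U)}+\frac{r^2}{\Lambda_1},
\]
where $\Lambda_1$ is the eigenvalue of the unit ball. Choose $r^2=C_2\Lambda_1$ and $R=R_0+r$. Apply the inequality to $U=\Omega^{+R_0}$ and, if it is nonempty, to $U=\Omega^{-R}$. Since $(\Omega^{-R})^{+r}\subset\Omega^{-R_0}$, (\ref{rec}) turns into (\ref{main}). $\Box$

\medskip
Some consequences can be read off at once. If survival is decided by the actual position of the particle rather than by its cell label, monotonicity gives (\ref{main}) with a larger $R$.

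If $\Omega$ is open, convex and contains a ball of radius $r>R$, dilation about the center of that ball gives
\[
(1+R/r)^{-2}\le\frac{\kappa(\Omega)-\kappa_*}{\Lambda(\Omega)}\le(1-R/r)^{-2},
\]
however elongated the sample is.

A bounded Lipschitz domain $\Omega$ has a smooth vector field uniformly transversal to its boundary. The flow of this field for times $\pm O(\epsilon)$ carries $\Omega$ onto a set containing $\Omega^{+\epsilon}$ and onto a set contained in $\Omega^{-\epsilon}$. It changes Rayleigh quotients by a factor $1+O(\epsilon)$. With $\epsilon=R/L$, Theorem 1 gives
\begin{equation}
\kappa(L\Omega)=\kappa_*+\frac{\Lambda(\Omega)}{L^2}+O(L^{-3}).\label{lip}
\end{equation}
This order of the error is optimal for every system. The cube $(0,L)^d$ contains the same cells for all $L\in(n,n+1]$, while its eigenvalue varies by an amount of order $n^{-3}$.

For the deterministic systems of class I, the orbits that remain in $\Omega$ form a subshift of finite type with pressure $-\kappa(\Omega)$. By the variational principle \cite{Bo}, $\kappa(\Omega)=\sum_{\lambda_i>0}\lambda_i-h_{KS}$ for any natural measure of this set, that is, any equilibrium state of $\varphi$. The Gaspard--Nicolis formula therefore takes the form
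\begin{equation}
\Lambda(\Omega^{+R})\ \le\ \sum_{\lambda_i>0}\lambda_i-h_{KS}+\min_\theta P(\theta)\ \le\ \Lambda(\Omega^{-R}).\label{gn}
\end{equation}

It remains to relate the coefficients to those of \cite{Ka}. In class I the infinite system has loss rate $\kappa_y^{(\infty)}=-P(0)$. Its survivors have drift $\nabla P(0)$ and diffusion matrix $D_{msd}=\frac12\nabla^2P(0)$. Inversion symmetry makes $P$ even, so $\theta_*=0$, and (\ref{lip}) with $d=1$ proves (\ref{kauf}). Zero drift alone already suffices for this. With nonzero drift, (\ref{tilt}) gives $\kappa_*>\kappa_y^{(\infty)}$, so even the constant term of (\ref{kauf}) must be changed.

For a channel the remainder in (\ref{kauf}) can be determined completely. Let $d=1$, and define $G$ near zero by $G(0)=0$ and $\langle e^{z\xi-G(z)\tau}\rangle=1$. By the implicit function theorem $G$ is analytic, with
\[
G(z)=Dz^2+G_3z^3+G_4z^4+\cdots .
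\]
The comparison of series in Lemma 1, with the weight $e^{zX_n}$ in place of confinement, identifies $G(z)$ for small real $z$ as the growth rate of the mean of $e^{zX_n}$. In class I, therefore, $G(z)=P(\theta_*+z)-P(\theta_*)$.

By the Weierstrass preparation theorem, the two small roots of $G(z)=-s$ are $z=\alpha\pm iq$. Here $\alpha=O(s)$ and $q^2=s/D+O(s^2)$ are analytic in $s$ and real for real $s$. Write the inverse relation as $s=\sigma(q^2)$.

\medskip\noindent{\bf Theorem 2.} {\em Assume (T) with $d=1$, and let $\kappa_L=\kappa(\{1,\dots,L\})$. There is a real analytic function $\ell$ near zero such that
\begin{equation}
\kappa_L=\kappa_*+\sigma(q^2)+O(e^{-cL}),\qquad\text{where}\quad q\,[L+\ell(q^2)]=\pi\label{quant}
\end{equation}
and $q$ is the solution near $\pi/L$. Thus $\kappa_L$ is a convergent power series in $1/L$, up to $O(e^{-cL})$. With $\tilde L=L+\ell(0)$,}
\begin{equation}
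\kappa_L=\kappa_*+\frac{\pi^2D}{\tilde L^2}+\Big(\frac{5G_3^2}{4D}-G_4\Big)\frac{\pi^4}{\tilde L^4}+O(L^{-5}).\label{four}
\end{equation}

Conditions of the form (\ref{quant}) are known for scalar Hermitian Toeplitz matrices \cite{BBGM}, which correspond to symmetric walks without memory.

\medskip\noindent{\em Proof.} Use $w=q^2$ as the parameter, with $s=\sigma(w)$. The functions
\[
U_w(x)=e^{\alpha x}\frac{\sin qx}q,\qquad V_w(x)=e^{\alpha x}\cos qx
\]
are analytic in $w$ and are fixed by $A_s$ when there is no confinement. Let $A_s^+$ be the operator for the half-line $x\ge1$. A flight from $x$ can leave the half-line only if $l\ge x$. Hence $(1-A_s^+)U_w$ and $(1-A_s^+)V_w$ are $O(e^{-cx})$, uniformly for small complex $w$. For small $\epsilon>0$ let ${\cal X}$ be the space with norm $\sum_{x\ge1}e^{\epsilon x}|v(x)|$. Then
\[
{\cal T}_w(\chi,v)=(1-A_s^+)(\chi V_w+v)
\]
is an analytic family of bounded operators from $\mathbb C\times{\cal X}$ to ${\cal X}$.

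We claim that ${\cal T}_0$ is invertible. Ignoring the intermediate cells of the flights changes the kernel of $A_0^+$ by $O(e^{-c(x+x')})$, which is a compact perturbation. After conjugation by the weight, $1-A_0^+$ then becomes a Toeplitz operator on $\ell^1$ with symbol $1-\langle e^{(ik-\epsilon)\xi}\rangle$. Such an operator is Fredholm if its absolutely summable symbol has no zero \cite{BoSi}. For small $\epsilon>0$ this is the case. Near $k=0$ the symbol is $-\frac12\langle\xi^2\rangle z^2(1+O(z))$ with $z=ik-\epsilon$, and elsewhere its real part is positive.

The same holds uniformly for all mixtures of the law of $\xi$ with that of the simple random walk. The index is therefore that of the simple random walk. There the operator is injective on ${\cal X}$ with range $\{v:\sum_xxv(x)=0\}$, so the index is $-1$. The extra variable $\chi$ raises the index of ${\cal T}_0$ to zero. If ${\cal T}_0(\chi,v)=0$, then $\chi+v$ is bounded and fixed by $A_0^+$. It vanishes, because a centered walk leaves the half-line almost surely. Hence $\chi=0$ and $v=0$, which proves the claim.

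For small $w$ we can now solve ${\cal T}_w(\chi,v)=-(1-A_s^+)U_w$ analytically in $w$. The function $\ell_+(w)=q^{-1}\arctan(q\chi)$ is analytic, and real for real $w$. Multiplying $U_w+\chi V_w+v$ by $\cos q\ell_+$ gives a fixed function of $A_s^+$ of the form
\[
e^{\alpha x}q^{-1}\sin q(x+\ell_+)+v_+(x),\qquad|v_+(x)|\le Ce^{-\epsilon x}.
\]
The reflected construction gives, for the half-line $x\le L$, a fixed function
\[
e^{\alpha x}q^{-1}\sin q(L+1-x+\ell_-)+e^{\alpha(L+1)}v_-(L+1-x),
\]
with the same bound on $v_-$.

Put $\ell=1+\ell_++\ell_-$. By the implicit function theorem, the condition in (\ref{quant}) has a solution $q=\pi/L+O(L^{-2})$ that is analytic in $1/L$. For this $q$ the two sine terms coincide, and $\alpha L\to0$. Let $h$ be the common sine term plus both boundary layers. Flights with $l\ge L/4$ contribute $O(e^{-cL})$ to $A_sh$. A shorter flight stays at distance at least $L/4$ from the end farther from its starting point. Therefore, on $\{1,\dots,L\}$,
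\[
|A_sh-h|\le Ce^{-cL},\qquad h(x)\ge c\min(x,L+1-x)-C .
\]

Let $\nu$ be a left Perron probability vector of $A_s$. Then $|\rho_s-1|\,|\nu(h)|\le Ce^{-cL}$, and we show that $\nu(h)\to\infty$. Let $p_r$ be the law of the displacement after $r$ independent flights. The local limit theorem gives $p_r(0)\asymp\max p_r\asymp r^{-1/2}$. At a middle cell $x$ we have $\rho_s^r\ge A_0^r(x,x)\to p_r(0)$ as $L\to\infty$. Since $r$ is arbitrary, $\liminf\rho_s\ge1$. From $\nu=\rho_s^{-r}\nu A_s^r$ and $s\to0$ we then get $\limsup\max\nu\le\max p_r$ for every $r$. So $\max\nu\to0$, and the lower bound on $h$ gives $\nu(h)\to\infty$.

Thus $\rho_s=1+O(e^{-cL})$. For large $L$, Theorem 1 gives $\gamma\le s_0$, so $\rho_\gamma=1$. Since $\tau\ge1$, we have $|s-\gamma|\le|\log\rho_s-\log\rho_\gamma|$, which proves (\ref{quant}).

Finally, the imaginary part of $G(\alpha+iq)=-s$ gives $\alpha=G_3q^2/(2D)+O(q^4)$. The real part then gives $s=Dq^2+[5G_3^2/(4D)-G_4]q^4+O(q^6)$. Since $q=\pi/\tilde L+O(L^{-4})$, (\ref{four}) follows. $\Box$

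\medskip
Two elementary models illustrate the results and their range.

A. A particle steps right, steps left or rests with positive probabilities $p_+,p_-,p_0$, and is lost otherwise. Then $P(\theta)=\log(p_0+p_+e^\theta+p_-e^{-\theta})$. With $\bar p=\sqrt{p_+p_-}$, (\ref{tilt}) gives $e^{-\kappa_*}=p_0+2\bar p$ and $D=\bar p/(p_0+2\bar p)$. The exact eigenvalue of the tridiagonal matrix,
\[
e^{-\kappa_L}=p_0+2\bar p\cos\frac\pi{L+1},
\]
agrees with (\ref{quant}) with $\ell=1$. The limit $\kappa_*$ exceeds $\kappa_y^{(\infty)}$ unless $p_+=p_-$.

B. A symmetric walker without losses waits between jumps for independent times with tail $e^{-\sqrt n}$. All moments are finite and $D>0$. Nevertheless $\kappa(F)=0$ for every nonempty $F$, since a single long wait keeps the particle inside. The exponential moment in (T) can therefore not be replaced by any power moment.

The Lorentz strip with open sides is covered only to the extent that (T) can be verified for it, which has not been done here. For the Lorentz gas of class II, the statements (\ref{main}), (\ref{lip}) and (\ref{quant}) on the escape rate are proved; the entropy form (\ref{gn}) is asserted only for class I.

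\begin{thebibliography}{99}
\bibitem{BuSi} L. A. Bunimovich and Ya. G. Sinai, Commun. Math. Phys. {\bf 78}, 479 (1981).
\bibitem{Ga} P. Gaspard, J. Stat. Phys. {\bf 68}, 673 (1992).
\bibitem{GaNi} P. Gaspard and G. Nicolis, Phys. Rev. Lett. {\bf 65}, 1693 (1990).
\bibitem{DoGa} J. R. Dorfman and P. Gaspard, Phys. Rev. E {\bf 51}, 28 (1995).
\bibitem{TVB} T. T\'el, J. Vollmer and W. Breymann, Europhys. Lett. {\bf 35}, 659 (1996).
\bibitem{Ka} Z. Kaufmann, {\em Relationships among coefficients in deterministic and stochastic transient diffusion}, arXiv:chao-dyn/9709002.
\bibitem{Mo} A. A. Mogul'skii, Theory Probab. Appl. {\bf 19}, 726 (1975).
\bibitem{PoSh} M. Pollicott and R. Sharp, J. London Math. Soc. {\bf 49}, 401 (1994).
\bibitem{Ca} Y. Capdeboscq, Proc. Roy. Soc. Edinburgh A {\bf 132}, 567 (2002).
\bibitem{KLS} C. E. Kenig, F. Lin and Z. Shen, J. Eur. Math. Soc. {\bf 15}, 1901 (2013).
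\bibitem{We} H. F. Weinberger, Pacific J. Math. {\bf 8}, 339 (1958); J. R. Kuttler, Pacific J. Math. {\bf 35}, 429 (1970).
\bibitem{BiPr} M. Biskup and E. B. Procaccia, arXiv:1603.03817.
\bibitem{Bo} R. Bowen, {\em Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics 470 (Springer, 1975); W. Parry and M. Pollicott, Ast\'erisque {\bf 187--188} (1990).
\bibitem{Yo} L.-S. Young, Ann. of Math. {\bf 147}, 585 (1998).
\bibitem{SzVa} D. Sz\'asz and T. Varj\'u, Ergodic Theory Dynam. Systems {\bf 24}, 257 (2004).
\bibitem{La} S. P. Lalley, Ann. Probab. {\bf 14}, 1262 (1986); A. Korepanov, Commun. Math. Phys. {\bf 363}, 173 (2018).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA {\bf 72}, 780 (1975).
\bibitem{Gl} G. Glaeser, Ann. Inst. Fourier {\bf 13}, no. 2, 203 (1963).
\bibitem{St} A. J. Stam, Inform. Control {\bf 2}, 101 (1959).
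\bibitem{BBGM} J. M. Bogoya, A. B\"ottcher, S. M. Grudsky and E. A. Maximenko, J. Math. Anal. Appl. {\bf 422}, 1308 (2015); see also H. Widom, Trans. Amer. Math. Soc. {\bf 88}, 491 (1958).
\bibitem{BoSi} A. B\"ottcher and B. Silbermann, {\em Analysis of Toeplitz Operators}, 2nd ed. (Springer, 2006).
\end{thebibliography}

\end{document}
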